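\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\QED}{\emph{Q.E.D.}\medskip}

\begin{document}

\begin{center}
{\Large\bf On the duality between the open relativistic Toda and the goldfish models for arbitrary root systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For every simply connected simple Lie group we construct two global gauge slices in one reduction of the quasi-Hamiltonian double. The first carries the open relativistic Toda chain. The second carries a hyperbolic goldfish model, whose Hamiltonians we compute. The gauge transformation between the slices is an explicit action-angle symplectomorphism. This solves a problem posed by Feh\'er and by Sechin and Vasilev. A second real form pairs the Ablowitz--Ladik chain of the compact group with a trigonometric goldfish model, and extends the finite Verblunsky theorem to all Lie types.
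\end{abstract}

\section{Introduction}

In 1990 Ruijsenaars \cite{Rui} introduced the relativistic Toda chain and constructed the action-angle map of its open version. In suitable canonical variables the Hamiltonian is
\begin{equation}\label{HA}
H=e^{p_1}+\sum_{k=2}^n e^{p_k}\bigl(1+e^{q_k-q_{k-1}}\bigr),
\end{equation}
and the positions are recovered from the actions $\xi$ and the angles $\eta$ by
\begin{equation}\label{GA}
e^{q_1+\dots+q_k}=\sum_{|I|=k}\ \prod_{i\in I}e^{\eta_i}\prod_{i\in I,\,j\notin I}\Bigl|2\sinh\frac{\xi_i-\xi_j}{2}\Bigr|^{-1}.
\end{equation}
The right-hand sides Poisson commute. They are the Hamiltonians of a second many-body system, the hyperbolic goldfish model, in which the $\xi_i$ are particle positions. The two models are called dual, because the positions of each are action variables of the other.

A duality of this kind is explained geometrically if both phase spaces are global cross sections of the gauge orbits in the same Hamiltonian reduction \cite{KKS,FGNR,FK}. Feh\'er \cite{F} found such a description for the non-relativistic open Toda chain of type $A$. He asked for its extension to the relativistic chain and to other root systems. Sechin and Vasilev \cite{SV} treated the non-relativistic chains of types $B$, $C$, $D$ case by case, and again listed the relativistic problem as open.

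Much is known on the Toda side. Kostant \cite{Kos} solved the non-relativistic chains of all types by representation theory. The relativistic chains of general type are the Coxeter--Toda systems of \cite{HKKR}, which Williams \cite{Wil} related to $Q$-systems. Finkelberg and Tsymbaliuk \cite{FT} obtained their complex phase spaces by quasi-Hamiltonian reduction (see also \cite{BFM,Bal}). Reshetikhin \cite{Res} constructed angle variables and remarked that they are global in the totally positive case. For $GL(n)$ the inverse spectral problem was solved in \cite{GSV}, and for the unitary group the Poisson geometry of CMV matrices was developed in \cite{KN,Li}. Dual difference operators for quantum Toda chains appear in \cite{vDE,DK2}. To our knowledge, no dual gauge slice has been available for a relativistic chain, even in type $A$.

Here we construct this slice for all reduced irreducible root systems, by one argument and in two real forms. Section~2 describes the constraints of \cite{FT}, the two-form, and two families of invariant Hamiltonians. In Section~3, Theorem~1 gives the Toda slice $S_1$. Our main result is Theorem~2, which states that the goldfish slice $S_2$ is a global cross section with explicit Darboux coordinates. Theorem~3 expresses all the dual Hamiltonians through the root system alone. Section~4 derives the duality, the flows and their scattering, a Verblunsky theorem for compact Lie groups, and the non-relativistic duality in all types.

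\section{Two families of Hamiltonians on the double}

Let $G$ be a complex, simply connected simple group of rank $r$, with opposite Borel subgroups $B_\pm=HN_\pm$. Number the simple roots $\alpha_i$ in any order. Write $h_i=\alpha_i^\vee$ for the simple coroots, $\varpi_i$ for the fundamental weights, $s_i\in W$ for the simple reflections, and $A_{ij}=\alpha_j(h_i)$. Fix an invariant form $\langle\,,\rangle$ that is positive on $\fa=\bigoplus\bR h_i$. Then $\langle h_i,X\rangle=\kappa_i\alpha_i(X)$ on $\fa$, with $\kappa_i>0$.

Let $\varphi_i:SL(2,\bC)\to G$ be the root homomorphisms, and put $x_i(s)=\exp(se_i)$, $y_i(s)=\exp(sf_i)$ for the Chevalley generators $e_i,f_i$. The anti-involution defined by $\varphi_i(M)^\dagger=\varphi_i(M^\dagger)$ singles out the compact form $K$. Each irreducible module $V_\lambda$ has a $K$-invariant Hermitian product and a unit highest weight vector $v_\lambda$. Put
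\[
\Delta_\lambda(g)=(v_\lambda,gv_\lambda),\qquad \Delta_i=\Delta_{\varpi_i},\qquad\text{so that}\quad \Delta_\lambda=\prod_i\Delta_i^{\lambda(h_i)}.
\]
These functions are invariant under $N_-$ on the left and $N_+$ on the right. An element has a Gauss decomposition $g\in N_-HN_+$ exactly when all $\Delta_i(g)\neq0$.

We abbreviate $[M]=\varphi_1(M_1)\cdots\varphi_r(M_r)$. Since $\varphi_j(SL(2,\bC))$ fixes $v_{\varpi_i}$ for $j\neq i$,
\begin{equation}\label{entries}
\Delta_i([M])=(M_i)_{11},\qquad \Delta_i([M]^{-1})=(M_i)_{22}.
\end{equation}

Fix a sign $\epsilon=\pm1$, which will select the real form. Define
\[
\sigma_i=\varphi_i\mat{0}{-1}{1}{0},\qquad c_+=\sigma_1\cdots\sigma_r,\qquad c_-=\sigma_1^{-\epsilon}\cdots\sigma_r^{-\epsilon},\qquad C_\pm=N_\pm c_\pm N_\pm .
\]
The double $G\times G=\{(g,L)\}$ has the group-valued moment map $(\tilde L,L^{-1})$, where $\tilde L=gLg^{-1}$ \cite{AMM}. The constraint set is
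\begin{equation}\label{M}
\cM=\{(g,L)\mid L\in C_+,\ \tilde L\in C_-\}.
\end{equation}
The gauge transformations are $(g,L)\mapsto(mgn^{-1},nLn^{-1})$ with $(m,n)\in N_-\times N_+$. They preserve the two families of functions
\begin{equation}\label{families}
H_\lambda(g,L)=\operatorname{tr}_{V_\lambda}L,\qquad \hat H_\lambda(g,L)=\Delta_\lambda(g).
\end{equation}

\head{Lemma 1.} \emph{(i) If all $(M_i)_{21}=1$, then $[M]\in C_+$. If all $(M_i)_{12}=\epsilon$, then $[M]\in C_-$.}

\emph{(ii) For $L\in C_+$ the numbers $\Delta_i(L)$ determine the coset $LN_+$. For $L\in C_-$ the numbers $\Delta_i(L)$ determine $N_-L$, and the numbers $\Delta_i(L^{-1})$ determine $LN_-$.}

\head{Proof.} Every $n\in N_+$ can be written as $x_i(s)n'$ with $n',\,\sigma_i^{-1}n'\sigma_i\in N_+$. Moreover, $\sigma_1\cdots\sigma_{i-1}$ conjugates $x_i(s)$ into $N_+$. Moving such factors through the $\sigma_j$ gives
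\[
C_+=N_+\sigma_1N_+\cdots\sigma_rN_+=x_1(\bC)\sigma_1\cdots x_r(\bC)\sigma_rN_+.
\]
In the same way, with $\tilde\sigma_i=\sigma_i^{-\epsilon}$,
\[
C_-=N_-\tilde\sigma_1N_-\cdots\tilde\sigma_rN_-=y_1(\bC)\tilde\sigma_1\cdots y_r(\bC)\tilde\sigma_rN_-=N_-\tilde\sigma_1y_1(\bC)\cdots\tilde\sigma_ry_r(\bC).
\]
Now (i) follows from the Bruhat decomposition of $SL(2,\bC)$, and (ii) from (\ref{entries}). \QED

For $t\in H$ put $t_i=t^{\varpi_i}$ and define the ordered products
\begin{equation}\label{ell}
\ell_-(t)=\prod_{i=1}^r\varphi_i\mat{t_i}{0}{1}{1/t_i},\qquad
\ell_+(t)=\prod_{i=1}^r\varphi_i\mat{t_i}{\epsilon}{0}{1/t_i}.
\end{equation}
By Lemma 1, $\ell_-(t)$ is the only element of $C_+\cap N_-t$, and $\ell_+(t)$ is the only element of $C_-\cap tN_+$.

We handle the two-form with the bracket notation of \cite{Mel}. For $G$-valued maps set
\[
(a|b)=\langle a^{-1}da\wedge db\,b^{-1}\rangle,\qquad (a_1|\cdots|a_k)=\sum_{j<k}(a_1\cdots a_j|a_{j+1}).
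\]
Invariance of $\langle\,,\rangle$ gives $(a|b)+(ab|c)=(a|bc)+(b|c)$, and hence the merging rule
\begin{equation}\label{merge}
(\cdots|a|b|\cdots)=(\cdots|ab|\cdots)+(a|b).
\end{equation}
The form $(a|b)$ vanishes if $a$ or $b$ is constant. If $a,b$ both lie in $B_+$ or both in $B_-$, with $H$-components $e^X,e^Y$, then $(a|b)=\langle dX\wedge dY\rangle$.

On $C_\pm$ define $\beta_\pm=(n_1|c_\pm|n_2)$, using a local factorization $n_1c_\pm n_2$ with $n_1,n_2\in N_\pm$. Two factorizations differ by moving an element of $N_\pm$ through $c_\pm$, so $\beta_\pm$ is well defined by (\ref{merge}). The two-form of the reduction is
\begin{equation}\label{Omega}
\Omega=\tfrac12\bigl[(g|L)-(\tilde L|g)\bigr]+\tfrac12\bigl[\beta_+(L)-\beta_-(\tilde L)\bigr].
\end{equation}
Its first term is the quasi-Hamiltonian form of the double.

\head{Lemma 2.} \emph{If two smooth maps into $\cM$ differ by a smoothly varying gauge transformation, they pull $\Omega$ back to the same form. Furthermore, $\beta_+(\ell_-(t))=\beta_-(\ell_+(t))$ as two-forms on $H$.}

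\head{Proof.} By (\ref{merge}), $\beta_\pm(nLn')=\beta_\pm(L)+(n|L|n')$ for $n,n'\in N_\pm$. A gauge transformation therefore turns $(g|L)+\beta_+(L)$ into
\[
(m|g|n^{-1}|n|L|n^{-1})-(m|g|n^{-1})+\beta_+(L).
\]
The change is $(m|gL|n^{-1})-(m|g|n^{-1})$. Likewise $(\tilde L|g)+\beta_-(\tilde L)$ changes by $(m|\tilde Lg|n^{-1})-(m|g|n^{-1})$. The two changes cancel because $gL=\tilde Lg$.

The moves in the proof of Lemma 1 do not alter brackets. Thus $\beta_+=(n_0|\sigma_1|n_1|\cdots|\sigma_r|n_r)$ for any factorization with $n_j\in N_+$. The $i$-th factor $z_i$ of $\ell_-(t)$ has the form $n\sigma_in'$, and $(n|\sigma_i|n')=0$ because it is a holomorphic two-form in the single variable $t_i$. Hence
\[
\beta_+(\ell_-(t))=(z_1|\cdots|z_r)=\sum_{i<j}\langle h_i,h_j\rangle\, d\log t_i\wedge d\log t_j .
\]
The same computation gives the same value for $\beta_-(\ell_+(t))$. \QED

\section{Symplectic reduction in two real forms}

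We first solve the constraints for $g\in H$.

\head{Lemma 3.} \emph{Let $h=e^q\in H$. Then $(h,L)\in\cM$ if and only if}
\begin{equation}\label{Lax}
L=\prod_{i=1}^r\varphi_i\begin{pmatrix}a_i&\epsilon e^{-\alpha_i(q)}\\1&b_i\end{pmatrix}
\qquad\text{\emph{with}}\qquad a_ib_i=1+\epsilon e^{-\alpha_i(q)}.
\end{equation}
\emph{Where all $a_i\ne0$, write $a_i=e^{\varpi_i(p)}$ locally. Then $\Omega=\langle dq\wedge dp\rangle$ on this manifold.}

\head{Proof.} The product (\ref{Lax}) satisfies the constraints by Lemma 1(i). Conversely, let $(h,L)\in\cM$ and put $a_i=\Delta_i(L)$, $b_i=\Delta_i(L^{-1})$. Assume that the relation in (\ref{Lax}) holds for all $j<i$, and let $U$ be the product of the first $i-1$ factors. For $j\geq i$ choose $M_j',M_j''\in SL(2,\bC)$ such that $M_j'$ has first column $(a_j,1)$ and $M_j''$ has second column $(\epsilon e^{-\alpha_j(q)},b_j)$. Lemma 1, applied to $L$ and to $hLh^{-1}$, gives
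\[
L\in U\varphi_i(M_i')\cdots\varphi_r(M_r')N_+,\qquad L\in U\varphi_i(M_i'')\cdots\varphi_r(M_r'')N_- .
\]
Consequently
\[
1=\Delta_i(L^{-1}L)=\bigl((M_i'')^{-1}M_i'\bigr)_{11}=a_ib_i-\epsilon e^{-\alpha_i(q)}.
\]
By induction all the relations hold. Now $L$ and the product (\ref{Lax}) have the same cosets modulo both $N_+$ and $N_-$, so they coincide.

If all $a_i\neq 0$, Lemma 1 gives $L=\ell_-n$ and $\tilde L=m\ell_+$, where $\ell_\pm=\ell_\pm(e^p)$, $n\in N_+$ and $m\in N_-$. By Lemma 2 and (\ref{merge}),
\[
2\Omega=(h|\ell_-|n)-(m|\ell_+|h)=2\langle dq\wedge dp\rangle+(h\ell_-|n)-(m|\ell_+h).
\]
From $h\ell_-n=m\ell_+h$ and the uniqueness of the Gauss decomposition we get $h\ell_-=me^{q+p}$ and $\ell_+h=e^{q+p}n$. The last two brackets therefore both equal $(m|e^{q+p}|n)$. \QED

The functions $\Delta_i(gL^{\pm1})$ are gauge invariant. So whenever $(g,L)\in\cM$ and $g\in N_-HN_+$, equation (\ref{Lax}) yields the $Q$-system relation (cf.\ \cite{Wil})
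\begin{equation}\label{Q}
\Delta_i(gL)\,\Delta_i(gL^{-1})=\Delta_i(g)^2+\epsilon\prod_{j\neq i}\Delta_j(g)^{-A_{ji}}.
\end{equation}

We consider two real phase spaces $P\subset\cM$.
\begin{itemize}
\item \emph{Split case:} $\epsilon=1$ and $\nu=1$. Here $P$ consists of the pairs in the split real group with all $\Delta_i(g)>0$ and all $\Delta_i(gL)>0$. The gauge group is $N_-(\bR)\times N_+(\bR)$.
\item \emph{Compact case:} $\epsilon=-1$ and $\nu=\ri$. Here $P$ consists of the pairs with $g=g^\dagger$ positive definite and $L^\dagger gL=g$. The gauge group is $\{((n^\dagger)^{-1},n)\mid n\in N_+\}$.
\end{itemize}
In both cases we put $\omega=\nu^{-1}\Omega|_P$. The reduced phase space is the set of gauge orbits in $P$, and $\omega$ descends to it by Lemma 2.

\subsection{The Toda gauge slice $S_1$}

\head{Theorem 1.} \emph{The set $S_1=\{(g,L)\in P\mid g=e^q,\ q\in\fa\}$ is a global cross section of the gauge orbits in $P$, and $L$ is given on it by (\ref{Lax}). In the split case $S_1\simeq\fa\times\fa$, with}
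\begin{equation}
a_i=e^{\varpi_i(p)},\qquad \omega=\langle dq\wedge dp\rangle .
\end{equation}
\emph{In the compact case $S_1$ is the polydisc $|a_i|<1$, with}
\begin{equation}\label{AL}
b_i=\bar a_i,\qquad e^{-\alpha_i(q)}=1-|a_i|^2,\qquad \omega=\sum_i\kappa_i\,\frac{\ri\,da_i\wedge d\bar a_i}{1-|a_i|^2}.
\end{equation}

\head{Proof.} The Gauss decomposition of $g$ has real factors in the split case, and reads $g=n^\dagger e^qn$ in the compact case. So exactly one gauge transformation brings $g$ to the form $e^q$, and it depends smoothly on $g$. The split case now follows from Lemma 3.

In the compact case $L^{-1}=e^{-q}L^\dagger e^q$ forces $b_i=\bar a_i$. Conversely, if $b_i=\bar a_i$, then
\begin{equation}\label{CMV}
k(a):=e^{q/2}Le^{-q/2}=\prod_{i=1}^r\varphi_i\begin{pmatrix}a_i&-\sqrt{1-|a_i|^2}\\ \sqrt{1-|a_i|^2}&\bar a_i\end{pmatrix}
\end{equation}
belongs to $K$, which means that $L^\dagger e^qL=e^q$. Lemma 3 gives $\Omega=\sum_i\kappa_i\,d\alpha_i(q)\wedge da_i/a_i$ where all $a_i\neq0$. This is the form in (\ref{AL}), and the equality extends to the polydisc by continuity. \QED

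\noindent\textbf{Remark 1.} In the split case, (\ref{Lax}) is the Lax matrix of the Coxeter--Toda system \cite{HKKR} for the pair $(c,c)$ with $c=s_1\cdots s_r$. For $SL(n)$ with the usual numbering, its trace is (\ref{HA}) in the centre of mass frame. For $SU(n)$ with the odd nodes listed first, (\ref{CMV}) is a CMV matrix up to conventions, and (\ref{AL}) is the Ablowitz--Ladik symplectic form \cite{KN,Li}.

\subsection{The goldfish gauge slice $S_2$}

Let $t\in H$ be regular, that is, $t^\alpha\neq1$ for all roots $\alpha$. Its centralizer is $H$, since $G$ is simply connected. There are unique $u_\pm(t)\in N_\pm$, rational in $t$ and without poles on the regular set, such that
\begin{equation}\label{u}
\ell_-(t)=u_-^{-1}\,t\,u_-,\qquad \ell_+(t)=u_+\,t\,u_+^{-1}.
\end{equation}
The elements that conjugate $\ell_-(t)$ to $\ell_+(t)$ are exactly $g=u_+zu_-$ with $z\in H$. Each of them gives a point $(g,L)\in\cM$ with $L=\ell_-(t)$, and $gL^k=u_+zt^ku_-$. Let $\Pi_\mu$ be the weight projectors of $V_\lambda$. Then
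\begin{equation}\label{tau}
\tau_\lambda(t,z):=\Delta_\lambda(u_+zu_-)=\sum_\mu C^\lambda_\mu(t)\,z^\mu,\qquad C^\lambda_\mu=(v_\lambda,u_+\Pi_\mu u_-v_\lambda),
\end{equation}
and $C^\lambda_\lambda=1$. Write $\tau_i=\tau_{\varpi_i}$. Relation (\ref{Q}) applies for generic $z$, so
\begin{equation}\label{Qtau}
\tau_i(t,zt)\,\tau_i(t,zt^{-1})=\tau_i(t,z)^2+\epsilon\prod_{j\ne i}\tau_j(t,z)^{-A_{ji}}
\end{equation}
holds identically.

Put $t=e^{\nu\xi}$ and
\[
D_\alpha(\xi)=2\sinh\tfrac12\alpha(\xi)\quad\text{(split case)},\qquad D_\alpha(\xi)=2\sin\tfrac12\alpha(\xi)\quad\text{(compact case)},
\]
so that $D_\alpha^2=\epsilon(t^\alpha-2+t^{-\alpha})$. In the split case let $\cC\subset\fa$ be the open positive Weyl chamber. In the compact case let it be the open alcove, where $0<\alpha(\xi)<2\pi$ for all $\alpha>0$. On $\cC$ we have $D_\alpha>0$ for $\alpha>0$.

\head{Lemma 4.} \emph{(i) For regular $t$ there are $m\in N_-$ and $n\in N_+$ such that $n\ell_-(t)n^{-1}=\ell_-(s_it)$ and $m\ell_+(t)m^{-1}=\ell_+(s_it)$. They satisfy}
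\begin{equation}\label{cov}
m\,u_+(t)\,z\,u_-(t)\,n^{-1}=u_+(s_it)\;s_i(z)\,\alpha_i^\vee(D_{\alpha_i}^{-2})\;u_-(s_it)\qquad(z\in H).
\end{equation}

\emph{(ii) For $\mu\in W\lambda$,}
\begin{equation}\label{extremal}
C^\lambda_\mu=\prod_{\alpha>0,\ \mu(\alpha^\vee)<0}D_\alpha^{\,2\mu(\alpha^\vee)}.
\end{equation}

\emph{(iii) For $\xi\in\cC$, all the coefficients $C^\lambda_\mu$ are non-negative.}

\head{Proof.} (i) Write $\ell_-(t)=v\,y_i(c)\,t$. Here $c\neq0$, and $v$ lies in the unipotent radical of the parabolic subgroup generated by $B_-$ and $x_i(\bC)$. That radical is normalized by $x_i(\bC)$. For $b\ne 0$, conjugation by $\mat{1}{(a'-a)/b}{0}{1}$ turns $\mat{a}{0}{b}{a'}$ into $\mat{a'}{0}{b}{a}$. Hence some $n\in x_i(\bC)$ conjugates $\ell_-(t)$ into $C_+\cap N_-s_i(t)$, that is, to $\ell_-(s_it)$. The element $m\in y_i(\bC)$ is found in the same way.

The element $u_+(s_it)^{-1}mu_+(t)$ conjugates $t$ to $s_it$, and $u_-(t)n^{-1}u_-(s_it)^{-1}$ conjugates $s_it$ to $t$. Both therefore lie in $\sigma_iH$. This proves (\ref{cov}) with some $k\in H$, independent of $z$, in place of $\alpha_i^\vee(D_{\alpha_i}^{-2})$. Applying $\Delta_\lambda$ gives
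\begin{equation}\label{rec}
C^\lambda_{s_i\mu}(t)=C^\lambda_\mu(s_it)\,k^\mu .
\end{equation}
Take $\mu=\lambda=\varpi_j$. We find $k^{\varpi_j}=1$ for $j\neq i$, and $k^{\varpi_i}=C^{\varpi_i}_{\varpi_i-\alpha_i}(t)$. The coefficient of $z^{2\varpi_i-\alpha_i}$ in (\ref{Qtau}) shows that $(t^{\alpha_i}-2+t^{-\alpha_i})\,C^{\varpi_i}_{\varpi_i-\alpha_i}=\epsilon$. Thus $k=\alpha_i^\vee(D_{\alpha_i}^{-2})$.

(ii) The product in (\ref{extremal}) equals $1$ for $\mu=\lambda$. It satisfies (\ref{rec}), because $s_i$ permutes the positive roots other than $\alpha_i$.

(iii) In the compact case $\ell_+=(\ell_-^\dagger)^{-1}$. Hence $u_+=u_-^\dagger$ and $C^\lambda_\mu=\|\Pi_\mu u_-v_\lambda\|^2$.

In the split case $t^\alpha>1$ for $\alpha>0$, so (\ref{u}) gives
\[
u_-=\lim_{k\to\infty}t^k\ell_-^{-k},\qquad u_+=\lim_{k\to\infty}\ell_+^{-k}t^k .
\]
These are limits of products of factors $y_i(s)$, respectively $x_i(s)$, with $s<0$. Each term contributing to $C^\lambda_\mu$ contains equally many raising and lowering operators, so the signs cancel. It remains to see that
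\[
(v_\lambda,e_{i_1}\cdots e_{i_l}f_{j_1}\cdots f_{j_l}v_\lambda)\geq0 .
\]
For simply laced $G$ this follows from Lusztig's theorem that $e_i$ and $f_i$ have non-negative matrix entries in the canonical basis of $V_\lambda$ \cite[Theorem 22.1.7]{Lus}. Any other simple Lie algebra embeds by folding into a simply laced one, with each $e_i$ and $f_i$ a sum of Chevalley generators. Every $V_\lambda$ is then generated by the highest weight vector of an irreducible module of the larger algebra, so the inequality is inherited. \QED

For $(\xi,\eta)\in\cC\times\fa$ define
\begin{equation}\label{theta}
\theta=\eta-\sum_{\alpha>0}\alpha^\vee\log D_\alpha(\xi),\qquad \hat H_\lambda(\xi,\eta)=\tau_\lambda(e^{\nu\xi},e^\theta).
\end{equation}
The function $\hat H_\lambda$ is a finite sum of exponentials in $\eta$, so it is also defined for complex $\eta$. By (\ref{extremal}), the term belonging to $\mu\in W\lambda$ is $e^{\mu(\eta)}F_\mu(\xi)$, where
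\begin{equation}\label{Fmu}
F_\mu(\xi)=\prod_{\alpha>0}D_\alpha(\xi)^{-|\mu(\alpha^\vee)|}.
\end{equation}
For real $\eta$, Lemma 4(iii) gives the estimate on which the global statement rests:
\begin{equation}\label{bound}
\hat H_\lambda(\xi,\eta)\geq e^{\mu(\eta)}F_\mu(\xi)>0\qquad(\mu\in W\lambda).
\end{equation}

\head{Theorem 2.} \emph{In both real forms the set}
\begin{equation}
S_2=\bigl\{\bigl(u_+(t)\,e^\theta\,u_-(t),\ \ell_-(t)\bigr)\ \big|\ t=e^{\nu\xi},\ (\xi,\eta)\in\cC\times\fa\bigr\}
\end{equation}
\emph{is a global cross section of the gauge orbits in $P$, and $\omega=\langle d\eta\wedge d\xi\rangle$ on it. The gauge transformation $R:S_2\to S_1$ is a symplectomorphism, given by}
\begin{equation}\label{R}
e^{\varpi_i(q)}=\hat H_{\varpi_i}(\xi,\eta),\qquad a_i=\frac{\hat H_{\varpi_i}(\xi,\eta+\nu\xi)}{\hat H_{\varpi_i}(\xi,\eta)}.
\end{equation}

\head{Proof.} We first check that $S_2\subset P$. In the split case all factors are real. The numbers $\Delta_i(g)=\hat H_{\varpi_i}(\xi,\eta)$ and $\Delta_i(gL)=\hat H_{\varpi_i}(\xi,\eta+\xi)$ are positive by (\ref{bound}). In the compact case $g=u_-^\dagger e^\theta u_-$ is positive definite, and $L=u_-^{-1}tu_-$ satisfies $L^\dagger gL=g$.

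Theorem 1 now provides a smooth map $R:\cC\times\fa\to S_1$. Evaluating the invariants $\Delta_i(g)$ and $\Delta_i(gL)$ on both slices gives (\ref{R}).

Next we compute $\Omega$ on $S_2$. The terms $\beta_\pm$ cancel by Lemma 2. Split $g$ into its three factors, and then merge inside $B_-$ and $B_+$:
\begin{align*}
2\Omega&=(u_+|e^\theta|u_-|\ell_-)-(\ell_+|u_+|e^\theta|u_-)\\
&=(u_+|e^\theta tu_-)+\nu\langle d\theta\wedge d\xi\rangle-(u_+te^\theta|u_-)-\nu\langle d\xi\wedge d\theta\rangle .
\end{align*}
Both remaining brackets equal $(u_+|te^\theta|u_-)$, so $\omega=\langle d\theta\wedge d\xi\rangle$. The one-forms $d\log D_\alpha$ and $\langle\alpha^\vee,d\xi\rangle$ are proportional, and hence $\omega=\langle d\eta\wedge d\xi\rangle$. By Lemma 2 the map $R$ is symplectic. In particular it is a local diffeomorphism.

We claim that $R$ is proper. Let $(\xi,\eta)$ range over the preimage of a compact subset of $S_1$. All the invariants (\ref{families}) are bounded there. It follows that $\xi$ is bounded. This is automatic in the compact case, and in the split case it follows from $1\le e^{\varpi_i(\xi)}\leq H_{\varpi_i}$. So the $D_\alpha$ are bounded above.

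Put $\rho=\sum_i\varpi_i$. Both $\rho$ and $-\rho$ lie in $W\rho$, and (\ref{bound}) gives
\[
\hat H_\rho\geq\max\bigl(e^{\rho(\eta)},e^{-\rho(\eta)}\bigr)F_\rho\geq\prod_{\alpha>0}D_\alpha^{-\rho(\alpha^\vee)}.
\]
Since all $\rho(\alpha^\vee)\geq1$, every $D_\alpha$ is also bounded away from zero. Thus $\xi$ stays in a compact subset of $\cC$. Now (\ref{bound}) bounds $(w\rho)(\eta)$ from above for every $w\in W$, so $\eta$ is bounded. This proves the claim.

A proper local diffeomorphism between connected manifolds is a covering. Since $S_1$ is contractible, $R$ is a diffeomorphism. Every gauge orbit meets $S_1$ exactly once, and therefore meets $S_2$ exactly once. \QED

\subsection{The Hamiltonians on $S_2$}

It remains to find the coefficients of the non-extremal weights. Let $Q_+$ be the set of non-negative integer combinations of simple roots, and let $\hgt$ be the height.

\head{Theorem 3.} \emph{(i) If $\lambda$ is minuscule, then}
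\begin{equation}\label{minuscule}
\hat H_\lambda=\sum_{\mu\in W\lambda}e^{\mu(\eta)}F_\mu(\xi).
\end{equation}

\emph{(ii) If $-1\in W$ and $\lambda$ is the highest short root, then}
\begin{equation}\label{quasi}
\hat H_\lambda=\sum_{\mu\in W\lambda}\bigl(e^{\mu(\eta)}-(-1)^{\hgt\mu}\bigr)F_\mu(\xi).
\end{equation}

\emph{(iii) For every dominant $\lambda$ and every $\beta\in Q_+$, the rational function $C^\lambda_{\lambda-\beta}$ is given on the domain $|t^{\alpha_i}|>1$ by}
\begin{equation}\label{ferm}
C^\lambda_{\lambda-\beta}(t)=\epsilon^{\hgt\beta}\sum_{\beta_1+\beta_2+\dots=\beta}\ \prod_{k\geq1}t^{-k\beta_k}\prod_{j=1}^r\binom{\pi_k(h_j)}{n_{j,k}} .
\end{equation}
\emph{Here $\beta_k=\sum_jn_{j,k}\alpha_j\in Q_+$ and $\pi_k=k\lambda-\sum_{m<k}(k-m)\beta_m$. The binomial coefficients are polynomials in their upper argument.}

\head{Proof.} (i) All weights of $V_\lambda$ are extremal.

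(ii) The only non-extremal weight is $0$, so we must find $C^\lambda_0$. We do this by locating a zero of $\tau_\lambda(t,\cdot)$.

Since $-1\in W$, the involution $e_i\mapsto\epsilon f_i$, $f_i\mapsto\epsilon e_i$ is conjugation by some $\gamma\in G$. The element $\gamma^2$ is central, and $N_-\gamma=\gamma N_+$. By (\ref{ell}) we have $\gamma\ell_-(t)\gamma^{-1}=\ell_+(t^{-1})$. By Lemma 4(i) this is conjugate to $\ell_+(t)$ under $N_-$. Hence there is $z_0\in H$ with
\[
g_0:=u_+z_0u_-\in N_-\gamma=\gamma N_+ .
\]
In particular $\tau_\lambda(t,z_0)=\Delta_\lambda(\gamma)=0$.

For any dominant $\chi$, the vector $\gamma v_\chi$ has the lowest weight $-\chi$. Computing $\Pi_{-\chi}g_0v_\chi$ and $(v_\chi,g_0\gamma v_\chi)$ from the two descriptions of $g_0$, we obtain
\[
\Pi_{-\chi}u_-v_\chi=z_0^\chi\,\gamma v_\chi,\qquad (v_\chi,u_+\gamma v_\chi)=z_0^\chi\,\Delta_\chi(\gamma^2).
\]
So $z_0$ is unique and continuous in $t$, and $C^\chi_{-\chi}=z_0^{2\chi}\Delta_\chi(\gamma^2)$. Comparison with (\ref{extremal}) gives
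\[
z_0=\delta\,\zeta(\xi),\qquad \zeta(\xi)=\prod_{\alpha>0}\alpha^\vee(D_\alpha^{-1}),\qquad \delta^2=\gamma^{-2}.
\]
Here $\xi$ may range over the connected set of complex vectors for which $t$ is regular. Thus $\delta\in H$ is constant.

The uniqueness of $z_0$ and (\ref{cov}) imply $z_0(s_it)=s_i(z_0(t))\,\alpha_i^\vee(D_{\alpha_i}^{-2})$. The definition of $\zeta$ gives $\zeta(s_i\xi)=s_i(\zeta(\xi))\,\alpha_i^\vee(-D_{\alpha_i}^{-2})$. Hence $s_i(\delta)=\delta\,\alpha_i^\vee(-1)$, that is, $\delta^{\alpha_i}=-1$ for every $i$. The equation $\tau_\lambda(t,z_0)=0$ now reads
\[
C^\lambda_0+\sum_{\mu\in W\lambda}(-1)^{\hgt\mu}F_\mu=0 .
\]

(iii) We expand the $Q$-system one step at a time, a device familiar from the theory of fermionic formulas \cite{DK1}. Regard $T_j(m)=(zt^m)^{-\varpi_j}\tau_j(t,zt^m)$ as a power series in $z^{-\alpha_1},\dots,z^{-\alpha_r}$ with constant term $1$. Equation (\ref{Qtau}) becomes
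\[
\frac{T_i(m+1)T_i(m-1)}{T_i(m)^2}=1+X_{i,m},\qquad X_{i,m}=\epsilon\,(zt^m)^{-\alpha_i}\prod_jT_j(m)^{-A_{ji}}.
\]
Each coefficient of $\log T_j(m)$ and of $X_{j,m}$ decays geometrically as $m\to\infty$. Summing the second difference twice therefore gives $T_j(m)=\prod_{k>m}(1+X_{j,k})^{k-m}$. Consequently
\begin{align*}
z^{-\lambda}\tau_\lambda(t,z)&=\prod_j\prod_{k\geq1}(1+X_{j,k})^{k\lambda(h_j)},\\
X_{i,m}&=\epsilon\,(zt^m)^{-\alpha_i}\prod_j\prod_{k>m}(1+X_{j,k})^{-(k-m)\alpha_i(h_j)}.
\end{align*}
Expand the factors with $k=1$ in the first line by the binomial series, and substitute the second line for $X_{i,1}$. Then do the same for $k=2,3,\dots$. When step $k$ is reached, the exponent of $1+X_{j,k}$ is $\pi_k(h_j)$.

For fixed $\beta$ all the exponents are $O(k)$. So the series (\ref{ferm}) converges absolutely, and the product of the factors not yet expanded tends to $1$ coefficientwise. Taking the coefficient of $z^{-\beta}$ gives (\ref{ferm}). \QED

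\noindent\textbf{Remark 2.} The types without a minuscule weight are $E_8$, $F_4$ and $G_2$, and for these $-1\in W$. (In the simply laced case all roots count as short.) So (\ref{minuscule}) or (\ref{quasi}) provides a basic goldfish Hamiltonian in every type. Formula (\ref{ferm}) reduces to a finite expression as follows. There are finitely many choices for the ordered list of non-zero $\beta_k$. For each list, the sum over the gaps between their positions is a multiple geometric series with polynomial coefficients.

\section{The dual pairs of many-body models}

The three theorems have the following consequences.

\begin{enumerate}

\item \emph{Duality.} On $S_1$ the functions $H_\lambda$ are the relativistic Toda Hamiltonians in the split case. In the compact case their real and imaginary parts are the Ablowitz--Ladik Hamiltonians of $K$. In both cases $\hat H_\lambda=e^{\lambda(q)}$ on $S_1$.

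On $S_2$ the roles are exchanged. The functions $H_\lambda=\operatorname{tr}_{V_\lambda}e^{\nu\xi}$ depend only on the goldfish positions $\xi$ and determine them, while the $\hat H_\lambda$ are the goldfish Hamiltonians of Theorem 3. Each family is thus Liouville integrable, and $R$ is a global duality map between them. For $SL(n,\bR)$, formulas (\ref{R}) and (\ref{minuscule}) reproduce (\ref{GA}).

\item \emph{Flows.} A Hamiltonian $f(\xi)$ generates $\eta(s)=\eta(0)+s\nabla f(\xi)$, and (\ref{R}) turns this into the solution of the chain. A dual Hamiltonian $\hat f(q)$ generates
\[
a_i(s)=a_i(0)\exp\bigl(-\nu s\,\varpi_i(\nabla\hat f(q))\bigr),
\]
and the goldfish positions are obtained by diagonalizing (\ref{Lax}). All these flows are complete. In particular the goldfish particles never reach the walls of $\cC$.

\item \emph{Scattering.} Suppose that $w^{-1}\nabla f(\xi)$ lies in the open positive chamber. As $s\to+\infty$, the weight $w\varpi_i$ dominates in $\hat H_{\varpi_i}$. Hence, in both real forms,
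\[
q(s)=w^{-1}\bigl(\eta(0)+s\nabla f(\xi)\bigr)-\sum_{\alpha>0}\alpha^\vee\log|D_{w\alpha}(\xi)|+o(1).
\]
For $s\to-\infty$ replace $w$ by $ww_0$, where $w_0$ is the longest element. The scattering shift is therefore a sum of rank one shifts, one for each positive root.

\item \emph{A Verblunsky theorem for $K$.} The open alcove parametrizes the regular conjugacy classes of $K$. By Theorem 2, the set of products (\ref{CMV}) misses all singular classes and meets each regular class in a copy of $\bR^r$.

Write $u_-^\dagger e^\theta u_-=n^\dagger e^qn$ with $n\in N_+$. Then $U=e^{\theta/2}u_-n^{-1}e^{-q/2}$ lies in $K$, and $k(a)=U^{-1}e^{\ri\xi}U$. For $\lambda\neq0$ the spectral weights of $v_\lambda$ are
\[
\|\Pi_\mu Uv_\lambda\|^2=C^\lambda_\mu e^{\mu(\theta)}/\hat H_\lambda .
\]
Their barycentre $\sum_\mu\|\Pi_\mu Uv_\lambda\|^2\mu$ equals $d_\eta\log\hat H_\lambda$. For a positive exponential sum whose exponents span affinely, the differential of the logarithm is a diffeomorphism onto the interior of their convex hull. Thus spectrum and barycentre define a diffeomorphism
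\[
\{a\in\bC^r: |a_i|<1\}\ \longrightarrow\ \cC\times\operatorname{int}\operatorname{conv}(W\lambda).
\]
For $SU(n)$ and $\lambda=\varpi_1$ this is the classical correspondence, at fixed determinant, between Verblunsky coefficients and probability measures with $n$ atoms on the circle.

\item \emph{Positive solutions of the $Q$-system.} Take $\epsilon=1$. By Theorem 2, every solution of
\[
Q_i(m+1)Q_i(m-1)=Q_i(m)^2+\prod_{j\neq i}Q_j(m)^{-A_{ji}}
\]
with positive initial values is $Q_i(m)=\hat H_{\varpi_i}(\xi,\eta+m\xi)$ for a unique $(\xi,\eta)\in\cC\times\fa$.

\item \emph{The non-relativistic limit.} Take $\epsilon=1$, replace $\xi$ by $\varkappa\xi$, and put $2\rho^\vee=\sum_{\alpha>0}\alpha^\vee$. By (\ref{ell}),
\[
\varkappa^{-\rho^\vee}\ell_-(e^{\varkappa\xi})\varkappa^{\rho^\vee}=\exp(\varkappa Y),\qquad Y\in\xi+\operatorname{Lie}N_-,
\]
with $Y$ analytic at $\varkappa=0$. Since $\xi$ is regular, $\varkappa^{-\rho^\vee}u_-\varkappa^{\rho^\vee}$ is analytic there too, and so is $\varkappa^{\rho^\vee}u_+\varkappa^{-\rho^\vee}$. Hence $\varkappa^{2\lambda(\rho^\vee)}\hat H_\lambda(\varkappa\xi,\eta)$ extends analytically to $\varkappa=0$. Its value $\hat H^0_\lambda$ at $\varkappa=0$ satisfies (\ref{bound}), (\ref{minuscule}) and (\ref{quasi}) with $D_\alpha$ replaced by $\alpha(\xi)$.

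The variables $q+2\rho^\vee\log\varkappa$ and $p/\varkappa$ are canonical functions of $(\xi,\eta)$, and they converge with all derivatives. The limit is the symplectic map $R^0:\cC\times\fa\to\fa\times\fa$ given by
\[
e^{\varpi_i(q)}=\hat H^0_{\varpi_i}(\xi,\eta),\qquad p=\frac{d}{ds}\Big|_{s=0}q(\xi,\eta+s\xi).
\]
In this limit (\ref{Qtau}) becomes the Toda equation $\ddot q=\sum_ih_ie^{-\alpha_i(q)}$ along $\eta+s\xi$. As $s\to\infty$ we have $p\to\xi$ and $\alpha_i(q)\to\infty$. Conservation of energy then gives
\[
\tfrac12\langle p,p\rangle+\sum_i\kappa_ie^{-\alpha_i(q)}=\tfrac12\langle\xi,\xi\rangle .
\]
This bounds $\xi$ on preimages of compact sets. The rest of the properness argument of Theorem 2 applies unchanged, so $R^0$ is a diffeomorphism. We recover Kostant's solution \cite{Kos} in canonical variables, and the duality of \cite{F,SV} extends to $E_6$, $E_7$, $E_8$, $F_4$ and $G_2$.

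\end{enumerate}

In summary, the open relativistic Toda chain of every Lie type and its compact counterpart are each dual to an explicit goldfish model, and in both cases the duality is a gauge transformation in the reduction (\ref{M}). Two further questions raised in \cite{F} are not addressed here: the duals of the closed chains, and the derivation of the quantum duality by quantum Hamiltonian reduction.

\end{document}
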